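\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{rem}{Remark}

\newcommand\bZ{\mathbb Z}
\newcommand\bC{\mathbb C}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cZ{\mathcal Z}
\newcommand\hG{\widehat\Gamma}
\newcommand\op{\mathrm{op}}
\newcommand\loc{\mathrm{loc}}
\newcommand\vp{\varphi}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\supp{supp}

\title[Non-invertible QCAs above one dimension]{Above one dimension, non-invertible quantum cellular automata with an area law are invertible}
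\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in dimension $d\ge 2$ a translation-invariant non-invertible quantum cellular automaton, in the sense of Seifnashri and Shao, is an automorphism unless its entropy obeys a volume law. This holds for spin systems and for abelian lattice gauge theories without line operators, and the exception does occur.
\end{abstract}
\maketitle

\section{Introduction}

An ordinary symmetry of a quantum lattice system acts on local operators by an automorphism of finite range, that is, by a quantum cellular automaton (QCA) \cite{SW}. A non-invertible symmetry, such as Kramers--Wannier duality, acts instead by a quantum channel \cite{Bis,OT}. Seifnashri and Shao \cite{SS} have recently singled out the channels that should count as symmetries, and call them \emph{non-invertible QCAs}. These are the channels with three properties. They are \emph{local}: operators in a topologically trivial region are sent into a bounded neighborhood of that region. They are \emph{dualizable}: the adjoint with respect to the trace is again a local channel. Finally they are \emph{pure}: they do not split as a nontrivial sum of completely positive maps. Ordinary QCAs are included as a special case.

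On spin chains the supply of such symmetries is large. For instance, every integral fusion category acts on some spin chain by channels of finite range \cite{EJ}. Much less is known in dimension $d\ge2$, where the method of \cite{EJ} does not apply. Of the higher-dimensional examples in \cite[\S6]{SS}, two require local constraints on the operator algebra, and the third is local only on regions of special shape. This leaves open whether a spin system in dimension $d\geq 2$ has any non-invertible QCAs besides the ordinary ones. Field theory suggests that it does not. Putrov and Radhakrishnan \cite{PR} argue that in $2+1$ and $3+1$ dimensions a finite symmetry without topological line operators acts invertibly on local operators, and that a general finite symmetry does so up to gauging. Their argument starts from a finite higher category of topological defects, and a channel does not come with one.

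We answer the question for translation-invariant channels, in every dimension $d\ge2$. The answer depends on an entropy $s(C)$ attached to each cube $C$, which up to a boundary term is the entanglement entropy of the Choi state. A symmetry implemented by a defect with boundedly many degrees of freedom per boundary site obeys an area law, $s(C)=O(|\partial C|)$. We need only \emph{zero entropy density}, $s(C)=o(|C|)$.

\begin{maintheorem}\label{thmA}
Let $d\ge 2$, and let $A$ be the quasi-local algebra of a spin system on $\bZ^d$, or more generally any Pauli net without lines (Definitions~\ref{def.net} and~\ref{def.lines}). Every translation-invariant, local, dualizable channel $\vp:A\to A$ with zero entropy density is an average
\[ \vp=\int_\Omega\alpha_t\,d\mu(t) \]
of a continuous family of QCAs of bounded range, over a compact probability space $\Omega$. If $\vp$ is also pure, then $\vp$ is a QCA.
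\end{maintheorem}

The Pauli nets without lines include $\bZ/n$ gauge theory with an exact Gauss law in every dimension $d\ge3$. It was observed in \cite{SS} that Wegner duality acts by an automorphism. Theorem~\ref{thmA} shows that this is a general feature of these theories.

The basic algebra which does have lines is the invariant subalgebra $A^G$ of a spin system, for a compact group $G$ acting on-site. Write $E_G:A\to A^G$ for the group average. The channels $E_G\circ\alpha$, with $\alpha$ a QCA of $A$, are lattice versions of the coset symmetries discussed in \cite{PR}. There are no others:

\begin{maintheorem}\label{thmB}
Let $d\ge2$, and let $\vp:A^G\to A^G$ be a translation-invariant, local, dualizable, pure channel such that $\vp\circ E_G$ has zero entropy density. Then $\vp=E_G\circ\alpha|_{A^G}$ for some QCA $\alpha$ of $A$.
\end{maintheorem}

One can also describe a symmetry by its subalgebra of invariant operators, as in \cite{EJ}. Finite symmetries then correspond to subalgebras of finite index, and for these no entropy hypothesis is needed. The result is a lattice counterpart of the Doplicher--Roberts theorem \cite{DR}.

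\begin{maintheorem}\label{thmC}
Let $A$ be a spin system on $\bZ^d$ with $d\ge2$, and let $B\subset A$ be a translation-invariant unital C*-subalgebra with a local, trace-preserving conditional expectation. Suppose that $B''\subset A''$ is a subfactor of finite index in the trace representation. Then $B=A^G$ for a finite group $G$ of QCAs, and the index is $|G|$.
\end{maintheorem}

\begin{rem}
The entropy hypothesis in Theorem~\ref{thmA} cannot be removed: Proposition~\ref{prop.sharp} produces translation-invariant non-invertible QCAs on qubits which are not automorphisms. So such objects exist in every dimension $d\ge2$, but all of them obey a volume law.
\end{rem}

In the proof, the absence of lines serves to erase a thin tube of the symmetry defect. This mechanism is due to \cite{LKW,JFY}, where it is applied to surface operators. The finiteness and semisimplicity assumed there are replaced here by an entropy argument, which shows that a local operator can be pushed through the channel at the cost of an operator arbitrarily far away.

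Section~\ref{sec.nets} sets up the algebras, the channels and their entropy. Theorem~\ref{thmA} is proved in \S\ref{sec.A}, and Theorems~\ref{thmB} and~\ref{thmC} in \S\ref{sec.BC}. The volume-law examples are built in \S\ref{sec.sharp}.

\section{Pauli nets and local channels}\label{sec.nets}

Throughout, $d\ge2$ and distances in $\bZ^d$ are measured in the sup norm. We write $X^{+\ell}$ for the $\ell$-neighborhood of $X$, and $C_k$ for the cube $[-k,k]^d\cap\bZ^d$. A finite set $R\subset \bZ^d$ is a \emph{ball} if the closed unit cubes centered at its sites have union homeomorphic to a closed $d$-ball. This is how we read ``topologically trivial region''.

To treat spin systems and gauge theories together we use an operator-algebraic form of the Pauli modules of \cite{Haah}.

\begin{definition}\label{def.net}
Let $A$ be a twisted group C*-algebra of an abelian group $\Gamma$, spanned by unitaries $W_g$ with $W_0=1$ and $W_gW_h\in \mathrm U(1)\,W_{g+h}$. Let $\bZ^d$ act on $A$, permuting the lines $\bC W_g$. We call $A$ a \emph{Pauli net} if it is equipped with a finite subgroup of $\Gamma$ whose translates $\Gamma_x$, $x\in\bZ^d$, satisfy:
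\begin{enumerate}
\item the $\Gamma_x$ generate $\Gamma$;
\item for some $r$, $W_g$ and $W_h$ commute whenever $g\in\Gamma_x$, $h\in\Gamma_y$ and $|x-y|>r$;
\item $W_g$ is central only if $g=0$.
\end{enumerate}
\end{definition}

The trace on $A$ is given by $\tr W_g=0$ for $g\neq0$ and $\tr 1=1$. For a subgroup $\Lambda$ we write $\langle\Lambda\rangle$ for the linear span of the corresponding unitaries. Put $\Gamma_X=\sum_{x\in X}\Gamma_x$, $A_X=\langle\Gamma_X\rangle$ and $A_\loc=\langle\Gamma\rangle$.

The \emph{support} of $g\in\Gamma$ is the finite set of sites $y$ such that $W_g$ does not commute with $A_y$. Let $\hG_Y$ be the subgroup of elements supported in $Y$. By (2), $\Gamma_X\subset\hG_{X^{+r}}$. By (3), commutators embed $\hG_Y$ into the character group of $\Gamma_Y$, so
\begin{equation}\label{eq.size}
|\hG_Y|\le|\Gamma_Y|\qquad\text{for finite }Y.
\end{equation}

\begin{definition}\label{def.lines}
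A Pauli net is \emph{without lines} if for every finite set $Y$ there is a finite set $F\supset Y$ such that every $g$ with $F\cap\supp g\subset Y$ can be written as $g'+g''$ with $\supp g'\subset Y$ and $\supp g''\subset\supp g\smallsetminus Y$.
\end{definition}

This forbids a string operator whose endpoint carries an excitation that cannot be created locally. It is a relative of the disjoint additivity of \cite{HSWY}.

\begin{example}
The \emph{spin system} $\bigotimes_{\bZ^d}M_n(\bC)$ is a Pauli net, with $\Gamma_x=(\bZ/n)^2$ labeling the clock and shift matrices at $x$. Supports have their usual meaning, $\hG_Y=\Gamma_Y$, and there are no lines.
\end{example}

\begin{example}
Let $1\le p\le d-2$, and consider finitely supported cubical chains and cochains with coefficients in $\bZ/n$. The observable algebra of $p$-form gauge theory with exact Gauss law is spanned by operators $Z^zX^c$, where $z$ is a $p$-cycle and $c$ is a $p$-cochain modulo coboundaries. Commutators are given by evaluating $c$ on $z$. Base each cell at its least corner, and let $\Gamma_x$ be generated by the boundaries of the $(p+1)$-cells based at $x$ and the elementary cochains on the $p$-cells based at $x$. Axioms (1) and (3) hold because $H_p(\mathbb R^d)=0$ and $H^p_c(\mathbb R^d)=0$.

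The support of $(z,c)$ consists of the base points of the cells occurring in $z$ or in $dc$. If it meets $Y^{+1}$ only inside $Y$, then the parts of $z$ and $dc$ based in $Y$ are again a cycle and a cocycle. The cocycle is a coboundary because $H_c^{p+1}(\mathbb R^d)=0$. So there are no lines.
\end{example}

\begin{definition}[after \cite{SS}]
A \emph{channel} is a unital completely positive map $\vp:A\to A$.
\begin{itemize}
\item It is \emph{local}, of range $\ell$, if $\vp(A_R)\subset\langle\hG_{R^{+\ell}}\rangle$ for every ball $R$.
\item It is \emph{dualizable} if there is a local channel $\vp^\star$ with $\tr(\vp(a)b)=\tr(a\,\vp^\star(b))$.
\item It is \emph{pure} if, whenever $\vp=\vp_1+\vp_2$ with $\vp_i:A\to A$ completely positive, both $\vp_i$ are multiples of $\vp$.
\end{itemize}
A \emph{QCA} of range $\ell$ is an automorphism $\alpha$ with $\alpha^{\pm1}(A_x)\subset\langle\hG_{x^{+\ell}}\rangle$ for all $x$.
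\end{definition}

The same terms apply to channels of $A^G$, with $A_R$ and $\langle\hG_R\rangle$ both replaced by $A^G\cap A_R$.

Fix a local dualizable channel $\vp$, and let $\ell$ be a range for both $\vp$ and $\vp^\star$. Its \emph{Choi state} on $A\otimes A^\op$ is
\[ \omega(a\otimes b)=\tr(\vp(a)b). \]
The algebra $A\otimes A^\op$ is a twisted group algebra of $\Gamma\oplus\Gamma$, with unitaries $W_{(g,h)}=W_g\otimes W_h$. For a finite subgroup $\Sigma\subset\Gamma\oplus\Gamma$, the density of $\omega$ on $\langle\Sigma\rangle$ with respect to the trace is $\rho_\Sigma=\sum_{u\in\Sigma}\omega(W_u)W_u^*$. We set
\[ S(\Sigma)=\log|\Sigma|-\tr(\rho_\Sigma\log\rho_\Sigma), \]
and write $D(\rho'\|\rho)=\tr\rho'(\log\rho'-\log\rho)$ for the relative entropy.

\begin{lemma}\label{lem.S}
Let $\Sigma\subset\Sigma'$ and $T$ be finite subgroups of $\Gamma\oplus\Gamma$, and let $N=[\Sigma':\Sigma]$. Then
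\[ S(\Sigma')-S(\Sigma)=\log N-D(\rho_{\Sigma'}\|\rho_\Sigma)\in[0,\log N],
\qquad S(\Sigma+T)+S(\Sigma\cap T)\le S(\Sigma)+S(T). \]
\end{lemma}

\begin{proof}
The trace-preserving conditional expectation $E_\Sigma$ onto $\langle\Sigma\rangle$ deletes the $W_u$ with $u\notin\Sigma$, so $\rho_\Sigma=E_\Sigma(\rho_{\Sigma'})$. This gives the equality. The $N$ characters $\chi$ of $\Sigma'/\Sigma$ act on $\langle\Sigma'\rangle$ by the automorphisms $W_u\mapsto\chi(u)W_u$, and $E_\Sigma$ is their average. Hence $\rho_{\Sigma'}\le N\rho_\Sigma$, and so $0\le D(\rho_{\Sigma'}\|\rho_\Sigma)\le\log N$.

Relative entropy decreases under channels \cite{Lin}. Applying $E_T$ gives $D(\rho_{\Sigma+T}\|\rho_\Sigma)\ge D(\rho_T\|\rho_{\Sigma\cap T})$. Since $[\Sigma+T:\Sigma]=[T:\Sigma\cap T]$, this is the last inequality.
\end{proof}

\begin{definition}
For a finite set $X$, choose a finite subgroup $\Theta\subset\Gamma$ with $\vp(A_X)\subset\langle\Theta\rangle$. The \emph{entropy} of $\vp$ on $X$ is
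\[ s(X)=S(\Gamma_X\oplus\Theta)-\log|\Theta|. \]
We say that $\vp$ has \emph{zero entropy density} if $\liminf_k s(C_k)/|C_k|=0$.
\end{definition}

Enlarging $\Theta$ does not change $\rho_{\Gamma_X\oplus\Theta}$, so $s(X)$ is well defined, and $s(\varnothing)=0$. Exchanging the two tensor factors, we define $s^\star(X)=S(\Theta\oplus\Gamma_X)-\log|\Theta|$, where now $\vp^\star(A_X)\subset\langle\Theta\rangle$.

\begin{rem}
In a spin system, if $\vp(A_X)\subset A_Y$, then $s(X)$ is the von Neumann entropy of $\omega$ on $A_X\otimes A_Y^\op$ minus $(|Y|-|X|)\log n$. The rank $\kappa$ of this density matrix is the Kraus rank of $\vp:A_X\to A_Y$, so
\begin{equation}\label{eq.rank}
s(X)\le\log\bigl(\kappa\, n^{|X|-|Y|}\bigr).
\end{equation}
Suppose that on a cube $C$ the channel has the form $\vp(a)=v^*(a\otimes1)v$, for an isometry $v:\cH_{C^{+\ell}}\to\cH_{C^{+\ell}}\otimes\cH_{\mathrm{defect}}$. Then \eqref{eq.rank} gives $s(C)\le\log\dim\cH_{\mathrm{defect}}$. This is the area law mentioned in the introduction.
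\end{rem}

Write $s(x\mid X)=s(X\cup\{x\})-s(X)$.

\begin{corollary}\label{cor.s}
The quantity $s(x\mid X)$ is nonnegative, and does not increase when $X$ grows. The same holds for $s^\star$. Moreover $|s(C_k)-s^\star(C_k)|=O(k^{d-1})$.
\end{corollary}

\begin{proof}
Use one large $\Theta$ for all the sets involved. Nonnegativity is the monotonicity of $S$. For $X\subset X'$, apply Lemma~\ref{lem.S} to $\Sigma=\Gamma_{X'}\oplus\Theta$ and $T=\Gamma_{X\cup\{x\}}\oplus\Theta$, and note that $\Sigma\cap T\supset\Gamma_X\oplus\Theta$. This gives $s(x\mid X')\le s(x\mid X)$.

For the last claim let $C=C_k$ and $\Theta=\hG_{C^{+(\ell+r)}}$. This group contains $\Gamma_C$ and serves for both $\vp$ and $\vp^\star$. Both $S(\Gamma_C\oplus\Theta)$ and $S(\Theta\oplus\Gamma_C)$ exceed $S(\Gamma_C\oplus\Gamma_C)$ by an amount in $[0,\log[\Theta:\Gamma_C]]$. By \eqref{eq.size}, $\log[\Theta:\Gamma_C]=O(k^{d-1})$.
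\end{proof}

For an infinite set $V$ we define $s(x\mid V)$ to be the infimum of $s(x\mid X)$ over finite $X\subset V$.

\section{Proof of Theorem~\ref{thmA}}\label{sec.A}

Let $A$ and $\vp$ be as in Theorem~\ref{thmA}. By Corollary~\ref{cor.s} the hypotheses are symmetric in $\vp$ and $\vp^\star$. Each statement below therefore has a mirror image, with the two factors of $A\otimes A^\op$ exchanged.

The role of ``far away'' will be played by the complements of orthants,
\[ V_m=\bZ^d\smallsetminus[-m,\infty)^d . \]
These sets decrease to the empty set, and $V_m^{+\ell}=V_{m-\ell}$. We first show that each of them carries all of the entropy. Conditioning on the lexicographic past is a classical device of ergodic theory \cite{Con}.

\begin{proposition}\label{prop.far}
For all $x$ and $m$ we have $s(x\mid V_m)=0$.
\end{proposition}

\begin{proof}
Order $\bZ^d$ lexicographically, and let $P(x)=\{y:y<x\}$. By Corollary~\ref{cor.s} and translation invariance,
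\[ s(C_k)=\sum_{x\in C_k}s\bigl(x\mid P(x)\cap C_k\bigr)\ge|C_k|\;s\bigl(0\mid P(0)\bigr). \]
Hence $s(x\mid P(x))=0$ for every $x$.

The proposition is trivial for $x\in V_m$, and the complement of $V_m$ is well ordered. So if the proposition fails, there is a least $x$ with $s(x\mid V_m)>0$. For finite sets $U\subset P(x)$ and $X\subset V_m$, Corollary~\ref{cor.s} gives
\[ s(x\mid X)\le s(X\cup U\cup\{x\})-s(X)\le s(x\mid U)+\sum_{y\in U}s(y\mid X). \]
Choose $U$ to make the first term on the right small. By minimality of $x$, we can then choose $X$ to make the sum small. Thus $s(x\mid V_m)=0$, a contradiction.
\end{proof}

Let $(\cH,\xi)$ be the GNS representation of $\omega$. A small increment of entropy can be converted into an approximate identity between vectors in $\cH$. We use the ``pretty good measurement'' of \cite{HW}.

\begin{lemma}\label{lem.recover}
Let $\Sigma\subset\Sigma'$ be finite subgroups of $\Gamma\oplus\Gamma$, and let $\epsilon=S(\Sigma')-S(\Sigma)$. For each $u\in\Sigma'$ there is a contraction $w\in\langle\Sigma\rangle$ with $\|W_u\xi-w\xi\|^2\le4\epsilon$.
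\end{lemma}

\begin{proof}
Write $\rho=\rho_\Sigma$, $\rho'=\rho_{\Sigma'}$ and $N=[\Sigma':\Sigma]$. Put $\Pi=N^{-1}\rho^{-1/2}\rho'\rho^{-1/2}$, with inverses taken on the support of $\rho$. Let $\Pi_\chi$ be the image of $\Pi$ under the automorphism given by a character $\chi$ of $\Sigma'/\Sigma$. Then $\Pi_\chi\ge0$, and $\sum_\chi\Pi_\chi$ is the support projection of $\rho$.

The sandwiched R\'enyi divergence of order $2$ dominates the relative entropy \cite{MDSFT}. That is, $\log\tr(\rho'\rho^{-1/2}\rho'\rho^{-1/2})\ge D(\rho'\|\rho)$. By Lemma~\ref{lem.S} this says $\omega(\Pi)\ge e^{-\epsilon}$.

Let $c=\sum_\chi\chi(u)\Pi_\chi$ and $w=W_uc$. Since the $\Pi_\chi$ are positive with sum at most $1$, $c$ is a contraction. The element $w$ is the sum of the images of $W_u\Pi$ under all $\chi$, so it lies in $\langle\Sigma\rangle$. Finally $\operatorname{Re}\omega(c)\ge2\omega(\Pi)-1$, and so
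\[ \|W_u\xi-w\xi\|^2=\|\xi-c\xi\|^2\le2-2\operatorname{Re}\omega(c)\le4(1-e^{-\epsilon})\le4\epsilon.\qedhere \]
\end{proof}

A site $x$ together with a piece of $V_m$ is not a ball, so locality says nothing about it directly. It can be made into a ball by adding a thin tube. When $d\ge2$ the tube can be placed in two different directions, and so it leaves no trace.

\begin{lemma}\label{lem.tube}
Let $m>|x|$ and let $X\subset V_m$ be finite. Then $\vp(A_{X\cup\{x\}})\subset\langle\hG_{x^{+\ell}\cup V_{m-\ell}}\rangle$.
\end{lemma}

\begin{proof}
Choose $k>m$ with $X\subset C_k$. The set $L=C_k\cap V_m$ is a cube with a corner subcube removed, so it is a ball. For $i=1,2$ let
\[ I_i=\{x-je_i:0\le j\le x_i+m\}. \]
The box occupied by $I_i$ meets the solid occupied by $L$ in a single facet, so $R_i=L\cup I_i$ is a ball containing $X\cup\{x\}$. Thus every $W_h$ occurring in $\vp(A_{X\cup\{x\}})$ has $h$ supported in $R_1^{+\ell}\cap R_2^{+\ell}$. Since $I_1^{+\ell}\cap I_2^{+\ell}=x^{+\ell}$, this set is contained in $x^{+\ell}\cup V_{m-\ell}$.
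\end{proof}

From now on we write $a$ for the operator $a\otimes1$ on $\cH$, and $b^\circ$ for $1\otimes b$. Thus $(bb')^\circ=b'^\circ b^\circ$. Let $\cZ$ be the center of the von Neumann algebra generated by these operators. The vector $\xi$ is separating for $\cZ$. We now let the far region recede, so that it contributes only observables at infinity in the sense of \cite{LR}.

\begin{proposition}\label{prop.push}
For every $g\in\Gamma_x$ there is a contraction of the form
\[ w=\sum_{h\in\hG_{x^{+\ell}}}z_hW_h^\circ,\qquad z_h\in\cZ, \]
such that $W_g\xi=w\xi$.
\end{proposition}

\begin{proof}
Let $Y=x^{+\ell}$, and let $F$ be as in Definition~\ref{def.lines}. Consider integers $m>|x|$ so large that $V_{m-\ell}$ is disjoint from $F$. As there are no lines,
\[ \hG_{Y\cup V_{m-\ell}}=\hG_Y+\hG_{V_{m-\ell}}, \]
and the sum is direct by axiom (3).

By Proposition~\ref{prop.far} there is a finite set $X_m\subset V_m$ with $s(x\mid X_m)\le1/m$. By Lemma~\ref{lem.tube} there is a finite subgroup $\Theta_m\subset\hG_{V_{m-\ell}}$ with $\vp(A_{X_m\cup\{x\}})\subset\langle\hG_Y+\Theta_m\rangle$. Apply Lemma~\ref{lem.recover} to
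\[ \Sigma=\Gamma_{X_m}\oplus(\hG_Y+\Theta_m),\qquad\Sigma'=\Gamma_{X_m\cup\{x\}}\oplus(\hG_Y+\Theta_m),\qquad u=(g,0). \]
Here $\epsilon=s(x\mid X_m)$, so we get a contraction $w_m\in\langle\Sigma\rangle$ with $\|W_g\xi-w_m\xi\|^2\le4/m$. Expand it as
\[ w_m=\sum_{h\in\hG_Y}c_{m,h}W_h^\circ,\qquad c_{m,h}\in\langle\Gamma_{X_m}\oplus\Theta_m\rangle . \]
Each $c_{m,h}$ is a conditional expectation of $w_m(W_h^\circ)^*$, and hence is a contraction. For any fixed $y$ it commutes with $A_y$ and $A_y^\circ$ once $m$ is large.

The finite set $\hG_Y$ does not depend on $m$. Along a subnet, all the $c_{m,h}$ therefore converge weakly to elements $z_h\in\cZ$. The corresponding weak limit $w$ of the $w_m$ is a contraction with $w\xi=W_g\xi$.
\end{proof}

Since $w$ is a contraction and $\|w\xi\|=1$, we also have
\begin{equation}\label{eq.iso}
w^*w\,\xi=\xi .
\end{equation}

\begin{corollary}\label{cor.indep}
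For $a\in A$ and $z\in\cZ$ we have $\langle\xi,az\xi\rangle=\langle\xi,a^\circ z\xi\rangle=\tr(a)\langle\xi,z\xi\rangle$.
\end{corollary}

\begin{proof}
Let $g'\ne0$. By axioms (1) and (3) there are $x$ and $g\in\Gamma_x$ such that $W_g^*W_{g'}W_g=\lambda W_{g'}$ with $\lambda\ne1$. The operator $w$ of Proposition~\ref{prop.push} commutes with $W_{g'}z$. So by \eqref{eq.iso},
\[ \lambda\langle\xi,W_{g'}z\xi\rangle=\langle W_g\xi,W_{g'}zW_g\xi\rangle=\langle w\xi,W_{g'}zw\xi\rangle=\langle\xi,W_{g'}z\xi\rangle , \]
and this number vanishes. That proves the claim for $a$. The claim for $a^\circ$ is its mirror image.
\end{proof}

We can now assemble the automorphisms.

\begin{proof}[Proof of Theorem~\ref{thmA}]
An element $v=\sum_hW_h\otimes z_h$ of the algebraic tensor product $A_\loc\otimes\cZ$ defines two operators on $\cH$, namely $v=\sum z_hW_h$ and $v^\circ=\sum z_hW_h^\circ$. By Corollary~\ref{cor.indep},
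\[ \|v\xi\|^2=\|v^\circ\xi\|^2=\sum_h\|z_h\xi\|^2 . \]
As $\xi$ separates $\cZ$, either of the vectors $v\xi$ and $v^\circ\xi$ determines $v$.

Consider the $a\in A_\loc$ for which $a\xi=\theta(a)^\circ\xi$ for some, necessarily unique, $\theta(a)\in A_\loc\otimes\cZ$. If $a$ and $a'$ have this property, then
\[ aa'\xi=\theta(a')^\circ a\xi=\theta(a')^\circ\theta(a)^\circ\xi=\bigl(\theta(a)\theta(a')\bigr)^\circ\xi . \]
So such elements form an algebra, on which $\theta$ is a unital homomorphism. By Proposition~\ref{prop.push} this algebra is all of $A_\loc$, and $\theta(A_x)\subset\langle\hG_{x^{+\ell}}\rangle\otimes\cZ$. For $g\in\Gamma_x$, equation \eqref{eq.iso} and uniqueness give $\theta(W_g)\theta(W_g)^*=1$. Since $\theta(W_g)$ is invertible, it is unitary. Hence $\theta$ is a $*$-homomorphism.

The mirror argument gives a $*$-homomorphism $\theta':A_\loc\to A_\loc\otimes\cZ$ of the same range, with $b^\circ\xi=\theta'(b)\xi$. Extend $\theta$ and $\theta'$ linearly over $\cZ$. Then $b^\circ\xi=\theta(\theta'(b))^\circ\xi$ and $a\xi=\theta'(\theta(a))\xi$, so they are mutually inverse.

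Write $\cZ=C(\Omega)$, and let $\mu$ be the probability measure on $\Omega$ given by $\xi$. It has full support. Evaluating $\theta$ at $t\in\Omega$ gives a $*$-automorphism of $A_\loc$, which extends to a QCA $\alpha_t$ of range $\ell$. The map $t\mapsto\alpha_t(a)$ is norm continuous for each $a$. For $a,b\in A_\loc$, Corollary~\ref{cor.indep} gives
\[ \tr(\vp(a)b)=\langle\xi,b^\circ a\xi\rangle=\langle\xi,(\theta(a)b)^\circ\xi\rangle=\int_\Omega\tr(\alpha_t(a)b)\,d\mu(t). \]
Therefore $\vp=\int\alpha_t\,d\mu(t)$.

Suppose finally that $\vp$ is pure. For continuous $f:\Omega\to[0,1]$, the map $\vp_f=\int f(t)\alpha_t\,d\mu(t)$ is completely positive from $A$ to $A$, and $\vp=\vp_f+\vp_{1-f}$. So $\vp_f=(\int f\,d\mu)\,\vp$ for all $f$. It follows that $\alpha_t=\vp$ for all $t$.
\end{proof}

\begin{rem}
Translation invariance and the entropy hypothesis were used only to prove Proposition~\ref{prop.far} and its mirror image. They can be replaced by the assumption that $s(C)$ and $s^\star(C)$ tend to finite limits as the side of the cube $C$ grows, uniformly in its position. Indeed, the limit of $s(C)$ is then $\sup s$, so $s(x\mid C)\le\sup s-s(C)\to0$, and $V_m$ contains arbitrarily large cubes.
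\end{rem}

\begin{rem}
Lemma~\ref{lem.tube} is the only step that needs $d\ge2$, and it needs locality on non-convex balls. The Kramers--Wannier channel sends $Z_iZ_j$ to a string of $X$'s joining $i$ to $j$, which no average of QCAs of bounded range can do. So the theorem fails for $d=1$. Applying this channel to every row of $\bZ^2$ shows that locality on rectangles alone would not be enough.
\end{rem}

\section{Proofs of Theorems~\ref{thmB} and~\ref{thmC}}\label{sec.BC}

In this section $A$ is a spin system. Although $A^G$ has lines, a channel of $A^G$ can be regarded as a channel of $A$, which has none.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Since $G$ acts on-site, $E_G$ preserves each $A_R$ and commutes with translations. Hence $\vp\circ E_G:A\to A$ is a translation-invariant local channel, and $\vp^\star\circ E_G$ is its dual. Theorem~\ref{thmA} gives $\vp\circ E_G=\int\alpha_t\,d\mu(t)$, where we may take $\mu$ to have full support. Composing with $E_G$ and restricting,
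\[ \vp=\int_\Omega E_G\circ\alpha_t|_{A^G}\,d\mu(t). \]
The integrand is a continuous family of channels of $A^G$. As at the end of the proof of Theorem~\ref{thmA}, purity forces each of them to equal $\vp$.
\end{proof}

Now let $B\subset A$ be as in Theorem~\ref{thmC}, with conditional expectation $E$, and write $M=A''$ and $N=B''$. The channel $E$ is its own dual, and it is translation invariant because a trace-preserving expectation is unique. The GNS space of its Choi state is the $M$--$M$ bimodule $\cH=L^2(M)\otimes_NL^2(M)$, whose dimension as a right $M$-module is $[M:N]$.

\begin{lemma}\label{lem.index}
The entropy of $E$ satisfies $s(X)\le\log[M:N]$ for every finite $X$.
\end{lemma}

\begin{proof}
Choose a finite $Y$ with $E(A_X)\subset A_Y$, and let $\kappa$ be the rank of $\omega$ on $A_X\otimes A_Y^\op$. The space $A_XA_Y^\circ\xi$ has dimension $\kappa\,n^{|X|+|Y|}$. On $A_X\otimes A^\op$, the state $\omega$ is the product of its restriction to $A_X\otimes A_Y^\op$ with the trace on the remaining sites. So the closure of $A_XA^\circ\xi$ is a right $M$-submodule of $\cH$ of dimension $\kappa\,n^{|X|+|Y|}/n^{2|Y|}$. This number is at most $[M:N]$, and \eqref{eq.rank} finishes the proof.
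\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Lemma~\ref{lem.index} and Theorem~\ref{thmA}, $E=\int\alpha_t\,d\mu(t)$ with $\mu$ of full support. Any $b\in B$ is the average of the elements $\alpha_t(b)$, all of which have the same $L^2$-norm as $b$. By strict convexity $\alpha_t(b)=b$ for all $t$. Conversely, an element fixed by every $\alpha_t$ is fixed by $E$. So $B=A^G$, where $G$ is the group of QCAs generated by the $\alpha_t$.

The relative commutant $N'\cap M$ is finite dimensional \cite{Jon} and translation invariant. Translations act mixingly on $L^2(M)\ominus\bC$, so $N'\cap M=\bC$. Every nontrivial element of $G$ fixes $N$ pointwise, and is therefore outer on $M$. The twisted bimodules $L^2(M)_\alpha$, $\alpha\in G$, are thus irreducible and pairwise inequivalent. Each contains a nonzero $N$-central vector, so by Frobenius reciprocity it occurs in $\cH$. Each has right dimension $1$, so $G$ is finite. Then $E$ is the average over $G$, so $N=M^G$, and $[M:M^G]=|G|$ for an outer action \cite{Jon}.
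\end{proof}

\section{Volume-law examples}\label{sec.sharp}

Locality is imposed only on balls, so it places almost no restriction on an operator whose support contains a closed shell. We exploit this to show that the entropy hypothesis is needed. The use of a cyclic shift below is borrowed from the approximate error-correcting codes of \cite{BCSB}.

\begin{proposition}\label{prop.sharp}
For each $d\ge2$, the system of qubits on $\bZ^d$ has a translation-invariant, local, dualizable, pure channel which is not an automorphism. By Theorem~\ref{thmA}, its entropy obeys a volume law.
\end{proposition}

\begin{proof}
Call a state $\omega$ on $A\otimes A^\op$, or on the part of it lying over some region, \emph{admissible} if $\omega(W_g\otimes W_h)\ne0$ implies that $\supp g$ and $\supp h$ are contained in exactly the same balls. Admissibility is preserved by restriction, by mixtures, by weak$^*$ limits, and by products over disjoint regions. An admissible state on $A\otimes A^\op$ is the Choi state of the map
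\[ \vp(W_g)=\sum_h\omega(W_g\otimes W_h)W_h^* , \]
which is a dualizable channel of range $0$. If the state $\omega$ is pure, then so is $\vp$.

Let $\cK$ be the compact metrizable space of translation-invariant admissible states. It contains $\tr\otimes\tr$. For $\omega$ near $\tr\otimes\tr$ and $0\ne g\in\Gamma_x$, the element $\vp(W_g)\in A_x$ is small, so $\vp$ is not an automorphism. It therefore suffices to show that pure states are dense in $\cK$.

For $a=W_u$ with $u\in\Gamma\oplus\Gamma$, put
\[ \gamma_a(\omega)=\sup\{\,|\psi(a)-\psi(1)\omega(a)|:0\le\psi\le\omega\,\}. \]
This function is upper semicontinuous by weak$^*$ compactness, and $\omega$ is pure if all the $\gamma_a(\omega)$ vanish. By Baire's theorem, it is enough to construct, for each $\omega\in\cK$, states $\omega^{(q)}\in\cK$ such that for every $a$
\begin{equation}\label{eq.goal}
\sup\{\,|\psi(a)-\psi(1)\omega(a)|:0\le\psi\le\omega^{(q)}\}\longrightarrow0\qquad(q\to\infty).
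\end{equation}
Indeed, taking $\psi=\omega^{(q)}$ shows that $\omega^{(q)}\to\omega$, and then $\gamma_a(\omega^{(q)})\to0$.

\emph{One block.} Divide a cube of side $q^2$ into $J=q^d$ small cubes of side $q$. On it, let $\rho$ be the density matrix of the product of $J$ copies of the restriction of $\omega$ to a small cube. Let $U$ be the unitary that permutes the small cubes cyclically, in both layers. It commutes with $\rho$. Let $P_k$ be its spectral projection for the eigenvalue $e^{2\pi ik/J}$.

Surround the cube by $t=\lceil\log_2J\rceil$ nested shells, each one site thick, to obtain a block of side $b=q^2+2t$. Let $\zeta_j$ be the product of the Pauli $Z$ operators over the $j$th shell, in both layers. Choose distinct joint eigenprojections $Q_k$, $k\in\bZ/J$, of $\zeta_1,\dots,\zeta_t$, and define a density matrix on the block by
\[ \beta=\sum_k P_k\rho\otimes Q_k/\Tr Q_k . \]

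This state is admissible. A Pauli operator with nonzero expectation must act on the shells by a product of $\zeta_j$'s. If the product is empty, the expectation is the same as in $\rho$. Otherwise, in both layers, the support contains the outermost shell that occurs and lies in the cube bounded by that shell. A ball has connected complement, so it contains either support if and only if it contains this cube.

Tile $\bZ^d$ by blocks, and let $\omega_0$ be the product of copies of $\beta$. In each block there is a unitary $\widetilde U$ with $\omega_0(\widetilde U)=1$, namely $U$ times a function of the $\zeta_j$ that equals $e^{-2\pi ik/J}$ on $Q_k$. Any $\psi$ with $0\le\psi\le\omega_0$ is invariant under conjugation by $\widetilde U$. So if $a$ is supported in a small cube, then $\psi(a)=\psi(\bar a)$, where $\bar a$ is the average of the $J$ copies of $a$ in the block. In $\omega_0$ these copies are independent with mean $\omega(a)$. By Cauchy--Schwarz,
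\begin{equation}\label{eq.block}
|\psi(a)-\psi(1)\omega(a)|\le\omega_0\bigl(|\bar a-\omega(a)|^2\bigr)^{1/2}\le J^{-1/2}.
\end{equation}

\emph{Averaging.} Let $\omega^{(q)}\in\cK$ be the average of the translates $\omega_v$ of $\omega_0$, for $v\in(\bZ/b)^d$. Each $\omega_v$ is periodic and has correlations of finite range. In its GNS representation, the averages of a local operator over $b\bZ^d$ therefore converge strongly to its expectation value. Hence any two of the $\omega_v$ are equal or disjoint. It follows that every $\psi$ with $0\le\psi\le\omega^{(q)}$ is an average $b^{-d}\sum_v\psi_v$ with $0\le\psi_v\le\omega_v$.

Let $\eta_q$ be the fraction of $v$ for which $a$ is not supported in a small cube of the translated tiling. Then $\eta_q\to0$, and by \eqref{eq.block} the supremum in \eqref{eq.goal} is at most $q^{-d/2}+2\eta_q$.
\end{proof}

\end{document}
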